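\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lem}{Lemma}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\net{\mathcal{N}}
\def\tr{\mathrm{Tr}\,}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{The linear stability threshold for Hermitian-valued almost-symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map from the pure states of $\mathbb{C}^d$ to the Hermitian matrices which preserves the quantity $\tr PQ$ is the restriction of a linear map. Cuesta and Wolf showed that if $\tr PQ$ is preserved only up to $\eps$, then the map lies within $4d\sqrt{\eps}$ of a linear one. They gave a lower bound which is logarithmic in $d$ and asked for the optimal dependence on the dimension. We prove that the optimal coefficient of $\sqrt{\eps}$ has order $\sqrt{d/\log d}$, and that linearity is stable exactly when $\eps=o(\log d/d)$. The construction behind our lower bound also shows that the Whitney constants of order at least four of the Euclidean ball grow polynomially with the dimension, contrary to a conjecture of Brudnyi and Kalton.
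\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $H$ is a complex Hilbert space of finite dimension $d\geq2$, and $P_n(H)$ is the set of its rank-$n$ projections. The self-adjoint operators on $H$ form a real Hilbert space $F_s(H)$ with the inner product $\la A,B\ra=\tr AB$. For pure states $P,Q\in P_1(H)$ the number $\tr PQ$ is their \emph{transition probability}. By Wigner's theorem, a self-map of $P_1(H)$ which preserves this number is implemented by a unitary or an antiunitary operator. In particular, it extends to a linear map on $F_s(H)$. Building on work of Moln\'ar \cite{Molnar}, Geh\'er carried the theorem over to higher ranks. In finite dimension his result reads as follows.

\begin{theorem}[Gy.P. Geh\'er, \cite{Geher}]\label{G}
Suppose that $2\le n<d$ and that $\varphi\colon P_n(H)\to P_n(H)$ preserves $\tr PQ$. Then there is a unitary or antiunitary operator $V$ such that either $\varphi(P)=VPV^*$ for all $P$, or $d=2n$ and $\varphi(P)=I-VPV^*$ for all $P$.
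\end{theorem}

The proof starts from Moln\'ar's observation that $\varphi$ has a linear extension. This step does not need the values of $\varphi$ to be projections, and the present note is about its stability.

Let $K$ be a real Hilbert space. We call a map $f\colon P_1(H)\to K$ an \emph{$\eps$-symmetry} if
\begin{equation}\label{almost}
|\la f(P),f(Q)\ra-\tr PQ|\le\eps\qquad(P,Q\in P_1(H)).
\end{equation}
No regularity is assumed. The distance of $f$ from the real-linear maps $T\colon F_s(H)\to K$ is
$$
\Delta(f)=\inf_T\ \sup_{P\in P_1(H)}\|f(P)-T(P)\|.
$$
If $K$ is a space of self-adjoint operators, then this is a Hilbert--Schmidt distance, and we write $\Delta_{op}(f)$ for its analogue in the operator norm. Thus $\Delta_{op}(f)\le\Delta(f)$.

Approximate versions of Wigner's theorem were studied, among others, by Chmieli\'nski \cite{Chm} and by Ili\v sevi\'c and Turn\v sek \cite{IT}. The role of the dimension was examined by Cuesta and Wolf.

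\begin{theorem}[J. Cuesta and M.M. Wolf, \cite{CW}]\label{CW}
Every $\eps$-symmetry $f\colon P_1(H)\to F_s(H)$ satisfies $\Delta(f)\le4d\sqrt\eps$. If $d\ge e^{4\pi/\eps}+1$, then there is one with $\Delta_{op}(f)\ge1/3$.
\end{theorem}

In the last section of \cite{CW} they ask for the optimal dimension dependence in this upper bound. They formulate the question for estimates
\begin{equation}\label{kappa}
\Delta_{op}(f)\le\kappa(d)\,\eps^p
\end{equation}
valid for all $\eps$-symmetries $f\colon P_1(H)\to F_s(H)$, and note that $\kappa(d)$ must grow at least like $(\log d)^p$. Cuesta \cite{Cuesta} later obtained an upper bound of the form $d^{1/2+o(1)}\sqrt\eps$ by means of type and cotype, which still leaves an exponential gap. For the related problem on the space of all states, Looi \cite{Looi} recently proved that stability holds in each fixed dimension but not uniformly.

Our result shows that the true growth is polynomial. Here and below, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

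\begin{maintheorem}
Let $d\ge2$ and $0<\eps\le1$, and put
$$
\omega=\min\Big\{1,\sqrt{\tfrac{\eps d}{\log d}}\Big\}.
$$
\begin{itemize}
\item[(i)] Every $\eps$-symmetry $f$ with values in any real Hilbert space satisfies $\Delta(f)\le C\omega$.
\item[(ii)] Every $\eps$-symmetry $f\colon P_1(H)\to F_s(H)$ also satisfies $\Delta(f)\le C\eps d$.
\item[(iii)] There is an $\eps$-symmetry $f\colon P_1(H)\to F_s(H)$ such that
$$
\Delta_{op}(f)\ge
\begin{cases}
c\,\omega&\text{if }\eps\ge1/d,\\
c\,\eps d/\sqrt{\log d}&\text{if }\eps<1/d.
\end{cases}
$$
\item[(iv)] There is an $\eps$-symmetry $f\colon P_1(H)\to F_s(H\oplus H)$ with $\Delta_{op}(f)\ge c\,\omega$.
\end{itemize}
\end{maintheorem}

Consequently, the optimal replacement for the factor $4d$ in Theorem \ref{CW} has order $\sqrt{d/\log d}$, in either norm. More generally, for $0<p\le1/2$ the least $\kappa(d)$ in \eqref{kappa} has order $(d/\log d)^p$. The worst distance from the linear maps tends to zero if and only if $\eps d/\log d\to0$.

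Two limitations should be mentioned. First, for the target $F_s(H)$ and $\eps<1/d$, our bounds may differ by a factor of up to $\sqrt{\log d}$. Accordingly, for $1/2<p\le1$ we only place the least $\kappa(d)$ between $cd^p/\sqrt{\log d}$ and $Cd^p$. (For $p>1$ no estimate \eqref{kappa} holds.) Second, the values of our examples are Hermitian matrices, as in the question of Cuesta and Wolf. We make no claim of sharpness for the smaller class of projection-valued maps.

The upper bounds have some features in common with the proof of Theorem \ref{G}. Geh\'er considers all decompositions $P+Q=R+S$ of a given sum of two projections, a family which $\varphi$ has to respect. For two distinct non-orthogonal pure states, $R$ runs through a circle of the form $(x+\zeta y)(x+\zeta y)^*$, $|\zeta|=1$. We use $N$ summands, whose phases run through a torus, and we add Gaussian noise. Passing from the summands to a random point of this family costs $\sqrt{\eps N}$. Once $N$ is a large enough multiple of $d/\log d$, that point retains too little information about any one summand for the non-linear part of $f$ to be seen. This gives (i). For (ii) we use a quantitative statement drawn from the Borsuk--Ulam theorem, whose role resembles that of the invariance of domain in Geh\'er's proof.

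\section{Proof of Main Theorem}

For an $\eps$-symmetry $f$ define $q\colon H\to K$ by $q(0)=0$ and
$$
q(v)=\|v\|^2f\big(vv^*/\|v\|^2\big)\qquad(v\ne0).
$$
We call $f$ \emph{simple} if it is Borel measurable and takes finitely many values. The first lemma is an approximate form of Moln\'ar's extension lemma. For finite sums it is essentially contained in \cite{CW}.

\begin{lem}\label{relation}
Let $\lambda$ be a finite signed Borel measure on $H$ with finite second moment and $\int vv^*\,d\lambda(v)=0$. If $f$ is simple or $\lambda$ has finite support, then
$$
\Big\|\int q\,d\lambda\Big\|\le\sqrt\eps\int\|v\|^2\,d|\lambda|(v).
$$
\end{lem}

\begin{proof}
By \eqref{almost}, the number $\la q(v),q(w)\ra$ differs from $\la vv^*,ww^*\ra$ by at most $\eps\|v\|^2\|w\|^2$. Integrate with respect to $\lambda\otimes\lambda$.
\end{proof}

Next we reduce uniform approximation to least squares. Let $\mu$ be a finitely supported probability measure on $P_1(H)$. Choose a linear map $T_\mu\colon F_s(H)\to K$ which is closest to $f$ in $L^2(\mu;K)$. The residual $e=f-T_\mu$ is then orthogonal in $L^2(\mu;K)$ to every linear map. Its covariance $\Sigma_\mu$ is the positive finite-rank operator on $K$ given by
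$$
\la\Sigma_\mu k,k\ra=\int\la e(P),k\ra^2\,d\mu(P)\qquad(k\in K).
$$

\begin{lem}\label{cov}
We have $\Delta(f)^2\le\sup_\mu\tr\Sigma_\mu$. Moreover, for every $\mu$,
\begin{equation}\label{weak}
\la\Sigma_\mu f(Q),f(Q)\ra\le\eps^2\qquad(Q\in P_1(H))
\end{equation}
and
\begin{equation}\label{spread}
\tr\Sigma_\mu^2\le\eps^2.
\end{equation}
\end{lem}

\begin{proof}
Let $a>\sup_\mu\tr\Sigma_\mu$, and let $\mathcal F\subset P_1(H)$ be a finite set which spans $F_s(H)$. The quantity $\int\|f-T\|^2d\mu$ is convex in $T$ and affine in $\mu$, and its minimum over $T$ is $\tr\Sigma_\mu$. The probability measures on $\mathcal F$ form a compact convex set. By the minimax theorem, the set
$$
\{T\colon\|f(P)-T(P)\|^2\le a\text{ for all }P\in\mathcal F\}
$$
is therefore non-empty. It is closed, bounded and convex in the Hilbert space of linear maps $F_s(H)\to K$, hence weakly compact. These sets decrease as $\mathcal F$ grows, so they have a common point. Thus $\Delta(f)^2\le a$.

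Fix $Q$. The function $P\mapsto\la e(P),f(Q)\ra$ is the component of $P\mapsto\la f(P),f(Q)\ra$ orthogonal in $L^2(\mu)$ to the linear functionals. The latter function is uniformly within $\eps$ of the linear functional $P\mapsto\tr PQ$, and \eqref{weak} follows.

By orthogonality, $\int\la f(Q),k\ra^2d\mu(Q)\ge\la\Sigma_\mu k,k\ra$ for every $k\in K$. Applying this to the eigenvectors of $\Sigma_\mu$, we get
$$
\tr\Sigma_\mu^2\le\int\la\Sigma_\mu f(Q),f(Q)\ra\,d\mu(Q)\le\eps^2.\qedhere
$$
\end{proof}

We record two more facts. Taking $T=0$ shows that $\Delta(f)\le\sqrt2$ when $\eps\le1$. Also, a $\frac14$-net of the unit sphere of $H$ yields a set $\net\subset P_1(H)$ such that
\begin{equation}\label{net}
|\net|\le9^{2d},\qquad\|A\|_{op}\le2\max_{Q\in\net}|\la A,Q\ra|\quad(A\in F_s(H)).
\end{equation}

\subsection{The case of an arbitrary target}

Let $\gamma$ be the Gaussian probability measure on $H$ with density proportional to $e^{-d\|y\|^2}$, and let $g$ be a random vector with law $\gamma$. Then $\E gg^*=I/d$ and $\E\|g\|^4\le2$. Polynomials on $H$ are understood as polynomials in the $2d$ real coordinates.

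\begin{lem}\label{hermite}
Let $f$ be simple. For every $w\in H$ we can write $q(w+y)=p(y)+h(y)$, where $p$ is a $K$-valued polynomial of degree at most two and
$$
\|h\|_{L^2(\gamma;K)}\le C\sqrt\eps\,(1+\|w\|^2).
$$
\end{lem}

\begin{proof}
The Ornstein--Uhlenbeck operator $\Gamma\phi(y)=\E\phi\big(\frac12y+\frac{\sqrt3}2g\big)$ acts on the Hermite component of degree $k$ as multiplication by $2^{-k}$. Put
$$
\Lambda=(\Gamma-1)(\Gamma-\tfrac12)(\Gamma-\tfrac14).
$$
This operator annihilates the polynomials of degree at most two, and its eigenvalues on all other Hermite components have modulus at least $\frac78\cdot\frac38\cdot\frac18$. There are absolute constants $\alpha_0,\dots,\alpha_3$ such that
$$
\Lambda\phi(y)=\sum_{j=0}^3\alpha_j\,\E\phi\big(2^{-j}y+\sqrt{1-4^{-j}}\,g\big).
$$
This expression vanishes for $\phi(y)=(w+y)(w+y)^*$. Hence for $\phi(y)=q(w+y)$ Lemma \ref{relation} gives
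$$
\|\Lambda\phi(y)\|\le C\sqrt\eps\,(1+\|w\|^2+\|y\|^2)\qquad(y\in H).
$$
Take the $L^2(\gamma)$-norm, and let $p$ be the sum of the Hermite components of $\phi$ of degree at most two.
\end{proof}

The next estimate is the main step. Its first half is a type~2 argument of the kind used for twisted sums \cite{ELP}. Its second half is the second moment method for likelihood ratios, familiar from Gaussian testing problems \cite{IS}.

\begin{lem}\label{key}
Let $f$ be an $\eps$-symmetry and $\mu$ a finitely supported probability measure on $P_1(H)$. Suppose that $z\in L^2(\mu;K)$ is orthogonal to every linear map, and that
$$
\int\la z(P),k\ra^2d\mu(P)\le\sigma^2\|k\|^2\qquad(k\in K)
$$
for some $\sigma\ge0$. Then for every positive integer $N$,
$$
\Big|\int\la f,z\ra\,d\mu\Big|\le C\sqrt\eps\,\Big(\sqrt N\,\|z\|_{L^2(\mu;K)}+Ne^{d/N}\sigma\Big).
$$
\end{lem}

\begin{proof}
Choose a Borel map $\nu\colon P_1(H)\to P_1(H)$ with finite range which fixes the support of $\mu$ pointwise and satisfies $\|\nu(P)-P\|_{op}\le\eps$ for all $P$. Then $f\circ\nu$ is a simple $3\eps$-symmetry which agrees with $f$ on that support. So we may assume that $f$ is simple.

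Let $(P_1,x_1),\dots,(P_N,x_N)$ be independent of each other and of $g$, where $P_i$ has law $\mu$ and $x_i$ is a uniformly distributed unit vector in the range of $P_i$. Put
$$
t=N^{-1/2},\qquad v=g+t(x_1+\dots+x_N).
$$
Averaging over $g$ and over the phases of the $x_i$ gives
$$
\E(vv^*\mid P_1,\dots,P_N)=\E gg^*+\frac1N\sum_{i=1}^NP_i.
$$
The two sides decompose the same operator of trace $2$ into positive rank-one operators. By Lemma \ref{relation},
\begin{equation}\label{torus}
\Big\|\E\big(q(v)\mid P_1,\dots,P_N\big)-\E q(g)-\frac1N\sum_{i=1}^Nf(P_i)\Big\|\le4\sqrt\eps.
\end{equation}
Constant maps on $P_1(H)$ are restrictions of linear maps, because $\tr P=1$. Therefore $\int z\,d\mu=0$ and $\E\|\sum_iz(P_i)\|^2=N\|z\|_{L^2}^2$. We take the inner product of the vector in \eqref{torus} with $\sum_iz(P_i)$, and then the expectation. By independence and symmetry,
\begin{equation}\label{first}
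\Big|N\,\E\la q(v),z(P_1)\ra-\int\la f,z\ra\,d\mu\Big|\le4\sqrt{\eps N}\,\|z\|_{L^2}.
\end{equation}

It remains to bound $\E\la q(v),z(P_1)\ra$. Condition on $w=t(x_2+\dots+x_N)$, and use Lemma \ref{hermite} to write
$$
q(v)=p(g+tx_1)+h(g+tx_1).
$$
When $p(g+tx_1)$ is averaged over $g$ and over the phase of $x_1$, only a constant and a linear function of $x_1x_1^*=P_1$ remain. Hence $\E\la p(g+tx_1),z(P_1)\ra=0$.

For a fixed unit vector $x$, the law of $g+tx$ has the density
$$
L_x(y)=\exp\big(2dt\,\mathrm{Re}\la y,x\ra-dt^2\big)
$$
with respect to $\gamma$, and $\int L_x^2\,d\gamma=e^{2dt^2}=e^{2d/N}$. Since $g$ is independent of $(P_1,x_1)$, the Cauchy--Schwarz inequality gives
\begin{align*}
\big|\E\la h(g+tx_1),z(P_1)\ra\big|&=\big|\E\, L_{x_1}(g)\la h(g),z(P_1)\ra\big|\\
&\le e^{d/N}\big(\E\la h(g),z(P_1)\ra^2\big)^{1/2}\le e^{d/N}\sigma\,\|h\|_{L^2(\gamma;K)}.
\end{align*}
Now we average over $w$. As $\E\|w\|^2\le1$, we obtain
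$$
|\E\la q(v),z(P_1)\ra|\le C\sqrt\eps\,e^{d/N}\sigma.
$$
Together with \eqref{first} this proves the lemma.
\end{proof}

We can now prove (i). Fix $\mu$, put $D^2=\tr\Sigma_\mu$, and assume that $D>0$. Let $\sigma=\sqrt2\,\eps/D$. By \eqref{spread}, the eigenvalues of $\Sigma_\mu$ which exceed $\sigma^2$ add up to at most $\eps^2/\sigma^2=D^2/2$. Let $\Pi$ be the spectral projection of $\Sigma_\mu$ for the interval $[0,\sigma^2]$. Then $z=\Pi e$ satisfies the hypotheses of Lemma \ref{key}, and
$$
\int\la f,z\ra\,d\mu=\int\la e,z\ra\,d\mu=\|z\|_{L^2}^2\in[D^2/2,D^2].
$$
Choose $N=\lceil4d/\log d\rceil$. Then $N\ge\sqrt d$, so $e^{d/N}\le d^{1/4}\le\sqrt N$. Lemma \ref{key} yields
$$
D^2\le C(\eps N)^{1/2}D+C(\eps N)^{3/2}/D.
$$
One of the two terms on the right is at least $D^2/2$, and in either case $D\le C\sqrt{\eps N}$. Lemma \ref{cov} and the bound $\Delta(f)\le\sqrt2$ now give (i).

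\subsection{The case of the target $F_s(H)$}

We turn to (ii), where we may assume that $\eps d\le1/12$. First we show that the range of $f$ is large:
\begin{equation}\label{norming}
\|Z\|\le6\sqrt d\,\max_{Q\in\net}|\la Z,f(Q)\ra|\qquad(Z\in F_s(H)).
\end{equation}

Let $A$ belong to the Hilbert--Schmidt unit sphere of $F_s(H)$. Its trace norm is at most $\sqrt d$. By the dual form of \eqref{net}, we can write $A=\sum_{Q\in\net}a_QQ$ with $\sum|a_Q|\le2\sqrt d$. Fix $r>1$ such that $|\net|^{1-1/r}\le3/2$, and let $(a_Q(A))_{Q\in\net}$ be the representation of $A$ of least $\ell_r$-norm. By strict convexity it is unique, and it is an odd continuous function of $A$. By H\"older's inequality its $\ell_1$-norm is at most $3\sqrt d$. Thus
$$
\Phi(A)=\sum_{Q\in\net}a_Q(A)f(Q)
$$
is odd and continuous, and \eqref{almost} gives $\|\Phi(A)\|^2\ge1-9\eps d\ge1/4$.

Let $\|Z\|=1$. The component of $\Phi$ orthogonal to $Z$ is an odd continuous map from a sphere of dimension $d^2-1$ into a vector space of dimension $d^2-1$. By the Borsuk--Ulam theorem it vanishes at some $A$. For this $A$,
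$$
\tfrac12\le|\la Z,\Phi(A)\ra|\le3\sqrt d\,\max_{Q\in\net}|\la Z,f(Q)\ra|,
$$
which proves \eqref{norming}.

Now fix $\mu$, and let $Z$ be a centred Gaussian vector in $F_s(H)$ with covariance $\Sigma_\mu$. By \eqref{weak}, each $\la Z,f(Q)\ra$ has variance at most $\eps^2$. The standard bound for the maximum of Gaussian variables gives
$$
\tr\Sigma_\mu=\E\|Z\|^2\le36d\;\E\max_{Q\in\net}\la Z,f(Q)\ra^2\le Cd\,\eps^2\log(2|\net|)\le C\eps^2d^2.
$$
In view of Lemma \ref{cov}, this proves (ii).

\subsection{The lower bounds}

The example in \cite{CW} is a logarithmic spiral, which goes back to John \cite{John}. It rotates each coordinate by an angle that varies slowly with the size of the coordinate. We also rotate coordinates according to their size, but we take them with respect to a highly redundant system, and we cut off abruptly. The system is obtained by the usual net argument for the restricted isometry property (see e.g.\ \cite{BDDW}). Put $s=\lceil d/\log d\rceil$.

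\begin{lem}\label{system}
For every $r\ge1$ there is a constant $C_0$ with the following property. Let $d\ge3$ and $M\le d^r$, and put
$$
\theta=C_0\frac{\log d}{d},\qquad\rho=C_0\frac{\sqrt{\log d}}{d}.
$$
Then there are $U_1,\dots,U_M\in P_1(H)$ and an orthogonal transformation $O$ of $F_s(H)$ such that
\begin{itemize}
\item[(a)] $\la U_i,U_j\ra\le\theta$ for $i\ne j$, and $|\la U_i,OU_j\ra|\le\rho$ for all $i,j$;
\item[(b)] for every $P\in P_1(H)$ and every set $S$ of at most $s$ indices,
$$
\sum_{i\in S}\la P,U_i\ra\le s\theta,\qquad\sum_{i\in S}|\la P,OU_i\ra|\le s\rho.
$$
\end{itemize}
\end{lem}

\begin{proof}
The constants $C_1,C_2,C_3$ below depend only on $r$. Consider the triples consisting of a projection $Q\in\net$, a set $S$ of at most $s$ indices, and a choice of signs on $S$. Their number is at most $9^{2d}(2M+1)^s\le e^{C_1d}$.

Choose the $U_i$ independently and uniformly. For fixed $Q\in P_1(H)$, the $k$th moment of $d\la Q,U_i\ra$ equals
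$$
\frac{k!\,d^k}{d(d+1)\cdots(d+k-1)}\le k!,
$$
so that $\E\exp(\frac d2\la Q,U_i\ra)\le2$. Hence for $a>0$ and $i\ne j$,
$$
\mathbb P\Big(\sum_{l\in S}\la Q,U_l\ra>a\Big)\le2^se^{-da/2},\qquad\mathbb P\big(\la U_i,U_j\ra>a\big)\le2e^{-da/2}.
$$
By the union bound and \eqref{net}, we can fix the $U_i$ so that
$$
\Big\|\sum_{i\in S}U_i\Big\|_{op}\le C_2\quad(|S|\le s),\qquad\la U_i,U_j\ra\le C_2\frac{\log d}d\quad(i\ne j).
$$
Every signed sum $A=\sum_{i\in S}\pm U_i$ with $|S|\le s$ then satisfies
$$
\|A\|^2\le\sum_{i,j\in S}\la U_i,U_j\ra\le C_2s.
$$

Next choose $O$ according to Haar measure. The measure estimate for spherical caps in $\R^{d^2}$ gives
$$
\mathbb P\big(|\la Q,OA\ra|>a\|A\|/d\big)\le2e^{-a^2/2}\qquad(Q\in P_1(H),\ A\in F_s(H)).
$$
We apply this with $a=C_3\sqrt d$ to all the triples above, and with $a=C_3\sqrt{\log d}$ to all pairs $Q=U_i$, $A=U_j$. For large $C_3$ we obtain an $O$ such that $|\la U_i,OU_j\ra|\le C_3\sqrt{\log d}/d$ for all $i,j$, and $\|OA\|_{op}\le2C_3\sqrt{C_2s/d}$ for all the signed sums $A$. Since $s\le2d/\log d$, $s\theta\ge C_0$ and $s\rho\ge C_0/\sqrt{\log d}$, both (a) and (b) hold when $C_0$ is large.
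\end{proof}

It follows from (b) that, for a given $P$, fewer than $s$ of the numbers $\la P,U_i\ra$ exceed $\theta$, and that those which do add up to at most $s\theta$. The same holds for the numbers $|\la P,OU_i\ra|$ with $\rho$ in place of $\theta$.

We prove (iii). Apply Lemma \ref{system} with $r=5$ and $M=d^4+1$. Then $C_0$ is absolute, $\rho\le\theta$ and $s\theta\le2C_0$. Suppose first that $d\ge d_0$, where the absolute constant $d_0\ge3$ is so large that $\theta<1$.

As $M>\dim(F_s(H)\otimes F_s(H))$, there are real numbers $c_i$ with $\sum|c_i|=1$ and $\sum c_iU_i\otimes U_i=0$. Thus
\begin{equation}\label{dependent}
\sum_{i=1}^Mc_i\la T(U_i),U_i\ra=0\quad\text{for every linear }T\colon F_s(H)\to F_s(H).
\end{equation}
Choose signs $\tau_i$ with $\tau_ic_i=|c_i|$, and define
$$
J\colon\R^M\oplus\R^M\to F_s(H),\qquad J(a,b)=\sum_ia_iU_i+\sum_ib_i\tau_iOU_i.
$$
By (a), all entries of the matrix $J^*J-I$ have modulus at most $\theta$.

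For $P\in P_1(H)$, let $\xi(P)=(a(P),b(P))$ be obtained from $J^*P$ as follows. In the first component we replace by zero the entries of modulus at most $\theta$, and in the second those of modulus at most $\rho$. Then
$$
\|a(P)\|_1\le s\theta,\qquad\|b(P)\|_1\le s\rho.
$$
For $0\le t\le\pi/2$ consider the rotation
$$
R(a,b)=(a\cos t-b\sin t,\ a\sin t+b\cos t),
$$
and set
$$
\eta(P)=(R-I)\xi(P),\qquad f_t(P)=O^{-1}\big(P+J\eta(P)\big).
$$
Since $R$ is orthogonal,
$$
\la\eta(P),\xi(Q)\ra+\la\xi(P),\eta(Q)\ra+\la\eta(P),\eta(Q)\ra=0.
$$
Therefore
\begin{align*}
\la f_t(P),f_t(Q)\ra-\tr PQ={}&\la\eta(P),J^*Q-\xi(Q)\ra+\la J^*P-\xi(P),\eta(Q)\ra\\
&+\la(J^*J-I)\eta(P),\eta(Q)\ra.
\end{align*}
The two components of $\eta(P)$ have $\ell_1$-norm at most $t^2s\theta+ts\rho$ and $ts\theta+t^2s\rho$, respectively. So each of the first two terms on the right has modulus at most
$$
\theta(t^2s\theta+ts\rho)+\rho(ts\theta+t^2s\rho)\le C(t^2\theta+t\rho).
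$$
The third has modulus at most $\theta\|\eta(P)\|_1\|\eta(Q)\|_1\le Ct^2\theta$. Hence $f_t$ is an $\eps$-symmetry for
\begin{equation}\label{angle}
t=c\,\min\Big\{1,\sqrt{\tfrac{\eps d}{\log d}},\tfrac{\eps d}{\sqrt{\log d}}\Big\}
\end{equation}
with a small enough $c$.

By (a) and $\theta<1$, the vector $a(U_i)$ is the $i$th standard basis vector, and $b(U_i)=0$. Thus
$$
f_t(U_i)=\cos t\;O^{-1}U_i+\tau_i\sin t\;U_i.
$$
Let $T$ be linear. Applying \eqref{dependent} to $T-\cos t\;O^{-1}$, we get
$$
\max_i\|f_t(U_i)-T(U_i)\|_{op}\ge\sum_ic_i\la f_t(U_i)-T(U_i),U_i\ra=\sin t.
$$
So $\Delta_{op}(f_t)\ge2t/\pi$, and \eqref{angle} gives (iii) for $d\ge d_0$.

For $d<d_0$ it is enough to find an $\eps$-symmetry with $\Delta_{op}(f)\ge c\eps$. Fix $P_0\in P_1(H)$, put $f(P_0)=(1-\eps/2)P_0$, and put $f(P)=P$ for all other $P$. This is an $\eps$-symmetry, and $\Delta_{op}(f)\ge\eps/4$ because linear maps are continuous.

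Finally we prove (iv). For $\eps\ge1/d$ it follows from (iii) by adding a zero block. For $\eps<1/d$, let $f$ be the $(1/d)$-symmetry provided by (iii), and consider
$$
P\mapsto\sqrt{1-\eps d}\;P\ \oplus\ \sqrt{\eps d}\;f(P).
$$
This is an $\eps$-symmetry. Compressing to the second block shows that its operator norm distance from the linear maps is at least $\sqrt{\eps d}\,\Delta_{op}(f)\ge c\,\omega$. The Main Theorem is proved.

\section{Grassmann spaces and Whitney constants}

The threshold $\log d/d$ is the same on every Grassmann space of fixed rank $n<d$, where $\eps$-symmetries and $\Delta$ are defined as before. To see this, fix a decomposition of each rank-$n$ projection into $n$ rank-one projections. In the other direction, if $p_1,\dots,p_{n+1}$ are orthogonal rank-one projections with sum $E$, then
$$
p_1=\frac1n\sum_{j=1}^{n+1}(E-p_j)-(E-p_1).
$$
So we can also fix, for each rank-one projection, an expression through rank-$n$ projections whose coefficients have moduli adding up to at most $2$.

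Substituting into these expressions, an $\eps$-symmetry $f$ on $P_n(H)$ induces a $4\eps$-symmetry $f_1$ on $P_1(H)$. The proof of Lemma \ref{relation} gives
$$
\Delta(f)\le n\Delta(f_1)+(2n+1)\sqrt\eps.
$$
Likewise, an $\eps$-symmetry $f$ on $P_1(H)$ induces an $n^2\eps$-symmetry $f_n$ on $P_n(H)$, and
$$
\Delta(f)\le2\Delta(f_n)+(2n+1)\sqrt\eps.
$$
The assertion now follows from (i) and (iii).

Lemma \ref{system} also applies to a problem in approximation theory. Let $B$ be the Euclidean unit ball of $\R^D$. The \emph{Whitney constant} $w_m(B)$ is the least number such that every continuous $F\colon B\to\R$ is uniformly within
$$
w_m(B)\sup_{x,\,x+mh\in B}\Big|\sum_{j=0}^m(-1)^j\binom mjF(x+jh)\Big|
$$
of a polynomial of degree less than $m$. Brudnyi and Kalton \cite{BK} proved that $w_3(B)$ has order $\log D$, and conjectured logarithmic growth for all $m\ge3$. The following shows that this fails for every $m\ge4$.

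\begin{theorem}
For every $m\ge4$ there is $c_m>0$ such that
$$
w_m(B)\ge c_m\Big(\frac D{\log D}\Big)^{(m-3)/2}
$$
for all large $D$.
\end{theorem}

\begin{proof}
Composing with an orthogonal projection shows that $w_m(B)$ is non-decreasing in $D$. So we may assume that $D=2d$, and identify $\R^D$ with $H$. Put $k=m-1$ and $M=(2d+1)^k+1$. Take projections $U_i=u_iu_i^*$ from Lemma \ref{system}, with $r$ depending only on $m$ and with $d$ so large that $4\theta\le1$.

The number $M$ exceeds the dimension of the space of polynomials of degree at most $k$. Hence there are real numbers $c_i$ with $\sum|c_i|=1$ such that $\sum c_ip(u_i)=0$ for every such polynomial $p$. Choose signs $\tau_i$ with $\tau_ic_i=|c_i|$. Let $\chi\colon\R\to[0,1]$ be continuous, equal to $0$ for $|t|\le\sqrt\theta$ and equal to $1$ for $|t|\ge2\sqrt\theta$. Define
$$
F(x)=\sum_{i=1}^M\tau_i\,\chi\big(\mathrm{Re}\la x,u_i\ra\big)\big(\mathrm{Re}\la x,u_i\ra\big)^k.
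$$
By (a) we have $F(u_i)=\tau_i$, so $\sum c_iF(u_i)=1$. Thus the uniform distance of $F$ from the polynomials of degree at most $k$ is at least $1$.

Suppose that $x,x+h,\dots,x+mh\in B$. Let $S$ be the set of indices $i$ such that $|\la x+jh,u_i\ra|^2>\theta$ for some $j$. By (b), $|S|\le(m+1)s$. At each of the $m+1$ points, $F$ differs from the polynomial $\sum_{i\in S}\tau_i(\mathrm{Re}\la\,\cdot\,,u_i\ra)^k$ by at most $|S|(2\sqrt\theta)^k$. The $m$th difference of this polynomial vanishes. Hence the $m$th difference of $F$ has modulus at most
$$
2^m(m+1)\,s\,(2\sqrt\theta)^{m-1}\le C_m\Big(\frac{\log d}d\Big)^{(m-3)/2},
$$
where $C_m$ depends only on $m$. The theorem follows.
\end{proof}

\end{document}
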